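\documentclass[reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{thmtools}
\usepackage{hyperref}
\usepackage[nameinlink, capitalize, noabbrev]{cleveref}

\declaretheorem[style = plain, numberwithin = section]{theorem}
\declaretheorem[style = plain,      sibling = theorem]{lemma}
\declaretheorem[style = plain,      sibling = theorem]{proposition}
\declaretheorem[style = definition, sibling = theorem]{definition}
\declaretheorem[style = definition, sibling = theorem]{example}
\declaretheorem[style = definition, sibling = theorem]{problem}
\declaretheorem[style = remark,     sibling = theorem]{remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\supp}{supp}

\title[An elementary proof for Schwartz Gabor frames]{An elementary proof of the existence criterion for Schwartz Gabor frames}
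\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enstad, Thiel and Vilalta used comparison theory for $\mathrm{C}^*$-algebras to find a condition under which a lattice in $\R^{2d}$ carries a Gabor frame with a Schwartz window. We give a short proof of their theorem and of its multi-window version, for both rational and non-rational lattices. It uses only Fourier series, symplectic changes of variables and a dimension count. The new step is an induction on $d$ that splits off a lattice plane of small symplectic area.
\end{abstract}

\maketitle

\section{Introduction}

The time-frequency shift by $z = (x,\omega) \in \R^d \times \R^d$ acts on $L^2(\R^d)$ by
\[
(\pi(z)f)(t) = e^{2\pi i \langle \omega, t \rangle} f(t-x).
\]
Functions $g_1, \ldots, g_k \in L^2(\R^d)$, called \emph{windows}, generate a \emph{Gabor frame} over a lattice $\Gamma \subseteq \R^{2d}$ if there are bounds $A,B > 0$ with
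\begin{equation}
\label{eq:frame}
A \|f\|_2^2 \leq \sum_{j=1}^k \sum_{\gamma \in \Gamma} |\langle f, \pi(\gamma) g_j \rangle|^2 \leq B \|f\|_2^2,
\qquad \text{ for } f \in L^2(\R^d).
\end{equation}
The frame is \emph{Parseval} if $A=B=1$. We say that $\Gamma$ \emph{admits $k$ Schwartz windows} if \eqref{eq:frame} holds for some $g_1, \ldots, g_k$ in the Schwartz space $\mathcal{S}(\R^d)$.

\begin{problem}
\label{prob:windows}
How many Schwartz windows does a given lattice require? In particular, when is one enough?
\end{problem}

By the Balian--Low theorem in the form of \cite{FK04}, one window can suffice only if $\covol(\Gamma) < 1$. For $d=1$ the Gaussian works for all such lattices \cite{Ly92,SW92}. In higher dimensions the answer depends on the values taken on $\Gamma$ by the symplectic form
\[
\Omega((x,\omega),(x',\omega')) = \langle x, \omega' \rangle - \langle x', \omega \rangle .
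\]

\begin{definition}[{\cite{ETV25}}]
A lattice $\Gamma \subseteq \R^{2d}$ is \emph{rational} if $\Omega(\Gamma,\Gamma) \subseteq \Q$. Put
\[
\Gamma_\Omega = \{ \gamma \in \Gamma : \Omega(\gamma,\Gamma) \subseteq \Z \},
\qquad
n_\Gamma = [\Gamma : \Gamma_\Omega]^{1/2} \in [1,\infty].
\]
\end{definition}

If the index $m = [\Gamma : \Gamma_\Omega]$ is finite, then $\Omega(\Gamma,\Gamma) \subseteq m^{-1}\Z$. So $n_\Gamma = \infty$ for non-rational lattices, and for these $(d-1)/n_\Gamma$ is read as $0$. Our aim is an elementary proof of the two main results of \cite{ETV25}.

\begin{theorem}[Enstad--Thiel--Vilalta]
\label{thm:1}
If a lattice $\Gamma \subseteq \R^{2d}$ satisfies
\[
\covol(\Gamma) < 1 - \frac{d-1}{n_\Gamma},
\]
then some $g \in \mathcal{S}(\R^d)$ generates a Gabor frame over $\Gamma$.
\end{theorem}

\begin{theorem}[Enstad--Thiel--Vilalta]
\label{thm:2}
Every lattice $\Gamma \subseteq \R^{2d}$ admits $k$ Schwartz windows, where
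\[
k = \left\lfloor \covol(\Gamma) + \frac{d-1}{n_\Gamma} \right\rfloor + 1 .
\]
\end{theorem}

These results are now known to be the complete answer to \Cref{prob:windows}. De Dios Pont, Liehr and Taylor \cite{DLT26} found the first lattices of covolume less than $1$ that admit no single Schwartz window, and the value of $k$ is shown to be optimal for every lattice in \cite{CKP26,CP26}.

The proof in \cite{ETV25} translates the problem, following Luef \cite{Lu09}, into the comparison of two projections over a noncommutative torus. It then applies a theorem of Toms \cite{To09} in the rational case and the approximate divisibility theorem of Blackadar, Kumjian and R{\o}rdam \cite{BKR92} in the non-rational case. The latter case had been treated earlier by Jakobsen and Luef \cite[Theorem~5.4]{JL20}, with windows in the Feichtinger algebra, by means of Rieffel's work on projective modules \cite{Ri88}. Other proofs have since appeared for special classes of lattices. Caragea, Kolountzakis and Pfander \cite{CKP26} treat separable lattices through a theorem on tilings and packings. Caragea and Pfander \cite{CP26} treat rational lattices through the Zak transform, and \cite{MW26} treats them through embeddings of vector bundles. For general non-rational lattices, all earlier proofs that we know of depend on the structure theory of noncommutative tori.

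The proof given here covers all lattices and involves no operator algebras, duality theory or algebraic topology. Its main point is the following. Suppose that $\Omega$ takes arbitrarily small positive values on $\Gamma$. Then $\Gamma$ contains a plane lattice of small symplectic area $a$, and the quotient $\Gamma'$ is a lattice in $\R^{2d-2}$ of covolume $\covol(\Gamma)/a$. By induction, $\Gamma'$ admits $N \leq \covol(\Gamma') + d-1$ windows. We show that these can be laid side by side along the remaining variable to form \emph{one} window for $\Gamma$, provided that $Na < 1$. Since
\[
Na \leq \covol(\Gamma) + (d-1)a,
\]
this is possible for small $a$ whenever $\covol(\Gamma)<1$. If instead $\Omega$ takes no small positive values, then $\Gamma$ is diagonal in suitable coordinates, and we produce the windows directly.

This induction, carried out with \Cref{prop:splitting}, is the new contribution. The two diagonal cases rest on known ideas, and we prove them in full. For rational lattices we use the matrices of Zibulski and Zeevi \cite{ZZ97} and a dimension count in a finite-dimensional space of windows. Such a count is one step of the longer construction in \cite{CP26}, and we need none of the other steps. For irrational diagonal lattices we cut a fundamental domain into small pieces and translate them, as in \cite{HW01,PRW12} and in the dense case of \cite{CKP26}.

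\section{Normal forms of lattices}

We recall one standard fact; see \cite[Chapter~4]{Fo89} and \cite[Section~9.4]{Gr01}. For each linear map $S$ of $\R^{2d}$ that preserves $\Omega$, there is a unitary (metaplectic) operator $\widehat{S}$ on $L^2(\R^d)$ that maps $\mathcal{S}(\R^d)$ onto itself and for which $\widehat{S}\pi(z)\widehat{S}^{-1}$ is a unimodular multiple of $\pi(Sz)$ for every $z$. Hence $\Gamma$ admits $k$ Schwartz windows if and only if $S\Gamma$ does. We call $\Gamma$ and $S\Gamma$ \emph{equivalent}. Equivalent lattices have the same covolume, the same values of $\Omega$, and the same invariant $n_\Gamma$.

A lattice is \emph{diagonal with steps} $a_1, \ldots, a_d > 0$ if it equals
\[
L \times \Z^d, \qquad \text{ where } L = a_1\Z \times \cdots \times a_d\Z .
\]
For $d \geq 2$ we also write $\R^{2d} = \R^2 \times \R^{2d-2}$, where the first factor has the coordinates $(x_1,\omega_1)$. Then $\pi(z,w) = \pi(z) \otimes \pi(w)$ on $L^2(\R \times \R^{d-1})$. We say that $\Gamma$ \emph{has first step} $a > 0$ if
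\[
\Gamma \cap (\R^2 \times \{0\}) = (a\Z \times \Z) \times \{0\},
\]
and in this case $\Gamma'$ denotes the projection of $\Gamma$ to $\R^{2d-2}$. The quotient of $\Gamma$ by the above intersection is torsion-free, so a basis of the intersection extends to a basis of $\Gamma$. The resulting basis matrix is block triangular. Therefore $\Gamma'$ is a lattice, and
\begin{equation}
\label{eq:covolume}
\covol(\Gamma) = a \covol(\Gamma').
\end{equation}

The first part of the next lemma is the classical reduction to skew normal form; compare \cite[Theorem~IV.1]{Ne72}.

\begin{lemma}
\label{lem:dichotomy}
Let $\Gamma \subseteq \R^{2d}$ be a lattice, and let $\varepsilon(\Gamma)$ be the infimum of the positive values of $\Omega$ on $\Gamma \times \Gamma$.
\begin{enumerate}
\item If $\varepsilon(\Gamma) > 0$, then $\Gamma$ is equivalent to a diagonal lattice whose steps are either all rational or all irrational.
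\item If $\varepsilon(\Gamma) = 0$, then $d \geq 2$, and $\Gamma$ is equivalent to lattices with arbitrarily small first step.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Write $\varepsilon = \varepsilon(\Gamma)$ and pick $u_1,v_1 \in \Gamma$ with $a_1 = \Omega(u_1,v_1) \in [\varepsilon, 2\varepsilon)$. The groups $\Omega(u_1,\Gamma)$ and $\Omega(\Gamma,v_1)$ contain $a_1$ and miss $(0,\varepsilon)$, so both equal $a_1\Z$. Thus, for every $\gamma \in \Gamma$, the vector
\[
\gamma - \frac{\Omega(\gamma,v_1)}{a_1}\, u_1 - \frac{\Omega(u_1,\gamma)}{a_1}\, v_1
\]
lies in $\Gamma$, and it is $\Omega$-orthogonal to $u_1$ and $v_1$. So $\Gamma$ is the direct sum of $\Z u_1 + \Z v_1$ and a lattice in the $\Omega$-orthogonal complement, to which the same argument applies. We end up with a basis $u_1,v_1, \ldots, u_d,v_d$ of $\Gamma$ such that $a_i = \Omega(u_i,v_i) > 0$ and vectors with different indices are $\Omega$-orthogonal. If $e_1,\ldots,e_d$ is the standard basis of $\R^d$, the map $u_i \mapsto (a_i e_i,0)$, $v_i \mapsto (0,e_i)$ preserves $\Omega$ and takes $\Gamma$ to the diagonal lattice with steps $a_i$. For $i \neq j$ the group $\Omega(u_i+u_j,\Gamma) = a_i\Z + a_j\Z$ misses $(0,\varepsilon)$, and hence $a_i/a_j \in \Q$.

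(2): If $d=1$, then $\varepsilon(\Gamma) = \covol(\Gamma) > 0$, so we have $d \geq 2$. Given $\delta > 0$, pick $u,v \in \Gamma$ with $0 < \Omega(u,v) < \delta$, and let $P$ be the plane that they span. Replacing $u,v$ by a basis of $\Gamma \cap P$ with the same orientation divides $\Omega(u,v)$ by a positive integer. So we may assume that $u,v$ is such a basis, with $a = \Omega(u,v) \in (0,\delta)$. Extend $u/a, v$ to a symplectic basis of $\R^{2d}$ and map it to the standard one, with $u/a \mapsto (e_1,0)$ and $v \mapsto (0,e_1)$. The image of $\Gamma$ has first step $a$.
\end{proof}

\section{Rational lattices}

In this section $\Gamma = L \times \Z^d$ is diagonal with rational steps $a_i = p_i/q_i$, written in lowest terms. Put $p = p_1 \cdots p_d$, $q = q_1 \cdots q_d$ and $D = \operatorname{diag}(p_1,\ldots,p_d)$. Then $L \cap \Z^d = D\Z^d$, and this group has index $p$ in $\Z^d$ and index $q$ in $L$. Moreover $\Gamma_\Omega = D\Z^d \times (q_1\Z \times \cdots \times q_d\Z)$. It follows that
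\begin{equation}
\label{eq:invariants}
\covol(\Gamma) = p/q, \qquad n_\Gamma = q .
\end{equation}

\begin{proposition}
\label{prop:rational}
If $kq > p + d - 1$, then there are $g_1, \ldots, g_k \in C_c^\infty(\R^d)$ that generate a Gabor frame over $\Gamma$.
\end{proposition}

\begin{proof}
We first reduce to a rank condition. Choose sets of representatives $I \subseteq \Z^d$ for $\Z^d/D\Z^d$ and $J \subseteq L$ for $L/D\Z^d$, so that $|I| = p$ and $|J| = q$. Let $Q = [0,1]^d$, and for $f \in C_c^\infty(\R^d)$ consider the Zak transform
\[
Zf(t,\xi) = \sum_{m \in \Z^d} f(t + Dm) e^{-2\pi i \langle m, \xi \rangle}, \qquad \text{ for } t, \xi \in \R^d.
\]
For $f,h \in C_c^\infty(\R^d)$, two applications of Parseval's identity give
\begin{align*}
\sum_{\gamma \in \Gamma} |\langle f, \pi(\gamma) h \rangle|^2
&= \sum_{l \in L} \int_Q \Big| \sum_{\nu \in \Z^d} f(t+\nu) \overline{h(t+\nu-l)} \Big|^2 \, dt \\
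&= \sum_{s \in J} \int_{Q \times Q} \Big| \sum_{r \in I} Zf(t+r,\xi) \overline{Zh(t+r-s,\xi)} \Big|^2 \, dt \, d\xi .
\end{align*}
For the second equality, note that the coefficient of $e^{-2\pi i \langle m,\xi \rangle}$ in the sum over $r$ is the sum over $\nu$ with $l = s + Dm$. Now associate to $g = (g_1,\ldots,g_k) \in C_c^\infty(\R^d)^k$ the $kq \times p$ matrix
\[
G_g(t,\xi) = \big( Zg_j(t+r-s,\xi) \big)_{(j,s),\, r},
\]
and to $f$ the vector $F(t,\xi) = (\overline{Zf(t+r,\xi)})_{r \in I}$. Then
\[
\sum_{j=1}^k \sum_{\gamma \in \Gamma} |\langle f, \pi(\gamma) g_j \rangle|^2 = \int_{Q \times Q} |G_g F|^2,
\qquad
\|f\|_2^2 = \int_{Q \times Q} |F|^2 .
\]
If $G_g$ is injective at every point of the compact set $Q \times Q$, then by continuity \eqref{eq:frame} holds for all $f \in C_c^\infty(\R^d)$, and by density for all $f \in L^2(\R^d)$.

Next we choose a space in which to look for $g$. Let $V$ be a bounded open neighbourhood of $Q$. The group $L + \Z^d$ is discrete. So there is a finite set $\Psi \subseteq C_c^\infty(\R^d)$, consisting of translates of one narrow bump, such that each $\supp \psi$ meets each coset of $L + \Z^d$ at most once, and the functions in $\Psi$ have no common zero in $V + I - J$. Let $W = (\operatorname{span}_{\C} \Psi)^k$. We claim that for all $t \in V$ and $\xi \in \R^d$, the linear map $g \mapsto G_g(t,\xi)$ takes $W$ onto the space of all $kq \times p$ matrices.

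Indeed, given $r \in I$ and $s \in J$, pick $\psi \in \Psi$ with $\psi(t+r-s) \neq 0$. The points $t + r' - s' + Dm$, for $r' \in I$, $s' \in J$ and $m \in \Z^d$, lie in one coset of $L + \Z^d$. They are pairwise distinct because $L \cap \Z^d = D\Z^d$. Hence $\psi$ vanishes at all of them except $t+r-s$. If $g_j = \psi$ and the other windows are zero, then $G_g(t,\xi)$ has exactly one nonzero entry, in position $((j,s),r)$. This proves the claim.

Finally we count dimensions. For $r \in I$, let $H_r = \{ v \in \C^I : v_r = 1 \}$ and consider the smooth map
\[
W \times V \times \R^d \times H_r \to \C^{kq}, \qquad (g,t,\xi,v) \mapsto G_g(t,\xi) v .
\]
By the claim it is surjective as a linear map of $g$ for each fixed $(t,\xi,v)$, so it is a submersion. Its zero set is thus a manifold of real dimension
\[
\dim_\R W + 2d + 2(p-1) - 2kq < \dim_\R W .
\]
A smooth image of a manifold of smaller dimension is a null set, so the projection of this zero set to $W$ is null. For any $g \in W$ outside these $p$ null sets, $G_g(t,\xi)$ is injective at every point of $V \times \R^d$.
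\end{proof}

\section{Windows with disjoint supports}

The two remaining constructions use the same identity. It is the `painless' expansion of Daubechies, Grossmann and Meyer \cite{DGM86}, in the vector-valued form known as a superframe \cite{Ba00}.

\begin{lemma}
\label{lem:painless}
Let $L \subseteq \R^d$ be a lattice and let $\varphi_1, \ldots, \varphi_N \in C_c^\infty(\R^d)$ be real-valued. Assume that
\begin{enumerate}
\item $\sum_{l \in L} \varphi_j(t-l)^2 = 1$ for all $t$ and $j$;
\item the sets $\supp \varphi_j + n$, for $1 \leq j \leq N$ and $n \in \Z^d$, are pairwise disjoint.
\end{enumerate}
Then for all $z \in \R^{2d}$ and $f_1, \ldots, f_N \in L^2(\R^d)$ we have
\[
\sum_{\lambda \in L \times \Z^d} \Big| \sum_{j=1}^N \langle f_j, \pi(z+\lambda) \varphi_j \rangle \Big|^2 = \sum_{j=1}^N \|f_j\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $z = (x,\omega)$. For $\lambda = (l,n)$ the inner sum is $\int F_l(t) e^{-2\pi i \langle n,t \rangle} \, dt$, where
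\[
F_l(t) = e^{-2\pi i \langle \omega,t \rangle} \sum_{j=1}^N f_j(t) \varphi_j(t-x-l).
\]
By (2), the $\Z^d$-translates of $F_l$ have disjoint supports, and so do the $N$ summands of $F_l$. Parseval's identity therefore shows that the sum over $n$ equals
\[
\|F_l\|_2^2 = \sum_{j=1}^N \int |f_j(t)|^2 \varphi_j(t-x-l)^2 \, dt .
\]
Now sum over $l$ and use (1).
\end{proof}

A real function $\varphi$ satisfying (1) can be found with compact support in any open set $U$ that contains a closed fundamental box of $L$. Take a real $\varphi_0 \in C_c^\infty(U)$ that is positive on the box, and divide it by $(\sum_{l \in L} \varphi_0(\,\cdot - l)^2)^{1/2}$.

\begin{proposition}
\label{prop:irrational}
Let $\Gamma = L \times \Z^d$ be diagonal with irrational steps $a_1, \ldots, a_d$, and assume that $a_1 \cdots a_d < 1$. Then some $\varphi \in C_c^\infty(\R^d)$ generates a Parseval Gabor frame over $\Gamma$.
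\end{proposition}

\begin{proof}
Choose $\rho > 1$ with $\rho^d a_1 \cdots a_d < 1$. For $m \in \N$, the cube $(0,1)^d$ contains $\prod_i \lfloor m/(\rho a_i) \rfloor$ disjoint translates of the box $U = \prod_i (0, \rho a_i/m)$. Fix $m$ so large that this number is at least $m^d$. We can then assign disjoint translates $U_c \subseteq (0,1)^d$ of $U$ to the $m^d$ cosets $c$ of $L$ in $m^{-1}L$. Choose a real $\psi \in C_c^\infty(U)$ with $\sum_{x \in m^{-1}L} \psi(t-x)^2 = 1$ for all $t$.

The steps are irrational, so each set $c + \Z^d$ is dense in $\R^d$. It therefore meets the nonempty open set $\{ y : \supp \psi + y \subseteq U_c \}$. In other words, there are $x_c \in c$ and $n_c \in \Z^d$ with $\supp \psi + x_c \subseteq U_c + n_c$. Put $\varphi = \sum_c \psi(\,\cdot - x_c)$. The sets $\supp\psi + x_c + n$ are disjoint for distinct pairs $(c,n)$. Hence the $\Z^d$-translates of $\supp \varphi$ are disjoint, and
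\[
\sum_{l \in L} \varphi(t-l)^2 = \sum_c \sum_{l \in L} \psi(t - x_c - l)^2 = 1 .
\]
Apply \Cref{lem:painless} with $N=1$ and $z=0$.
\end{proof}

The next result is the inductive step. It does not require $\Gamma$ to be a product.

\begin{proposition}
\label{prop:splitting}
Let $\Gamma \subseteq \R^{2d}$, $d \geq 2$, be a lattice with first step $a$. Suppose that $h_1, \ldots, h_N \in \mathcal{S}(\R^{d-1})$ generate a Gabor frame over $\Gamma'$, and that $Na < 1$. Then some $g \in \mathcal{S}(\R^d)$ generates a Gabor frame over $\Gamma$ with the same bounds.
\end{proposition}

\begin{proof}
As $a < 1/N$, there is a real $\varphi \in C_c^\infty((0,1/N))$ with $\sum_{l \in a\Z} \varphi(t-l)^2 = 1$ for all $t$. The functions $\varphi_j = \varphi(\,\cdot - j/N)$, $1 \leq j \leq N$, satisfy the assumptions of \Cref{lem:painless} for $L = a\Z \subseteq \R$. Define $g \in \mathcal{S}(\R^d)$ by
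\[
g(t,y) = \sum_{j=1}^N \varphi_j(t) h_j(y), \qquad \text{ for } t \in \R, \; y \in \R^{d-1}.
\]
Let $f \in L^2(\R^d)$. For $w \in \Gamma'$, define $f_{j,w} \in L^2(\R)$ by $f_{j,w}(t) = \langle f(t,\cdot), \pi(w) h_j \rangle$. Choose $z_w \in \R^2$ with $(z_w,w) \in \Gamma$. The elements of $\Gamma$ that project to $w$ are exactly the points $(z_w + \lambda, w)$ with $\lambda \in a\Z \times \Z$. Thus \Cref{lem:painless} gives
\begin{align*}
\sum_{\gamma \in \Gamma} |\langle f, \pi(\gamma) g \rangle|^2
&= \sum_{w \in \Gamma'} \sum_{\lambda \in a\Z \times \Z} \Big| \sum_{j=1}^N \langle f_{j,w}, \pi(z_w+\lambda) \varphi_j \rangle \Big|^2 \\
&= \sum_{w \in \Gamma'} \sum_{j=1}^N \|f_{j,w}\|_2^2
= \int_\R \sum_{j=1}^N \sum_{w \in \Gamma'} |\langle f(t,\cdot), \pi(w) h_j \rangle|^2 \, dt .
\end{align*}
If $A,B$ are frame bounds over $\Gamma'$, the last integrand lies between $A\|f(t,\cdot)\|_2^2$ and $B\|f(t,\cdot)\|_2^2$ for almost every $t$. Integrating finishes the proof.
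\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of \Cref{thm:2}]
We use induction on $d$. The induction hypothesis enters only in the last case below, which does not occur for $d=1$. Note that $k > \covol(\Gamma) + (d-1)/n_\Gamma$.

Suppose that $\Gamma$ is rational. The values of $\Omega$ on $\Gamma$ then have a common denominator, so $\varepsilon(\Gamma) > 0$. By \Cref{lem:dichotomy} we may assume that $\Gamma$ is diagonal. Its steps are values of $\Omega$ and hence rational. By \eqref{eq:invariants} we have $kq > p + d - 1$, and \Cref{prop:rational} applies.

Suppose that $\Gamma$ is non-rational. As in \cite{JL20}, we reduce to one window. Dividing a basis vector by $k$ gives a non-rational lattice $\Gamma^+ \supseteq \Gamma$ with $[\Gamma^+ : \Gamma] = k$ and $\covol(\Gamma^+) < 1$. If $g$ generates a Gabor frame over $\Gamma^+$ and $\gamma_1, \ldots, \gamma_k$ represent the cosets of $\Gamma$, then $\pi(\gamma_1)g, \ldots, \pi(\gamma_k)g$ generate a Gabor frame over $\Gamma$. So we may assume that $\covol(\Gamma) < 1$ and $k=1$.

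If $\varepsilon(\Gamma) > 0$, then by \Cref{lem:dichotomy} we may assume that $\Gamma$ is diagonal with irrational steps, and \Cref{prop:irrational} applies.

If $\varepsilon(\Gamma) = 0$, then by \Cref{lem:dichotomy} we may assume that $\Gamma$ has a first step $a$ with $(d-1)a < 1 - \covol(\Gamma)$. By the induction hypothesis, $\Gamma' \subseteq \R^{2(d-1)}$ admits $N$ Schwartz windows, where
\[
N = \left\lfloor \covol(\Gamma') + \frac{d-2}{n_{\Gamma'}} \right\rfloor + 1 \leq \covol(\Gamma') + d - 1 .
\]
By \eqref{eq:covolume} we get $Na \leq \covol(\Gamma) + (d-1)a < 1$, and \Cref{prop:splitting} applies.
\end{proof}

\begin{proof}[Proof of \Cref{thm:1}]
Here $0 < \covol(\Gamma) + (d-1)/n_\Gamma < 1$, so \Cref{thm:2} provides a frame with a single Schwartz window.
\end{proof}

\section{Applications}

The window in \Cref{prop:splitting} does not depend on the points $z_w$. One formula can therefore serve a whole family of lattices.

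\begin{example}
\label{ex:family}
Let $a,b > 0$ and $N \in \N$ satisfy $b < N < 1/a$, and let $z,z' \in \R^2$ be arbitrary. Consider the lattice $\Gamma \subseteq \R^2 \times \R^2$ with basis
\[
((a,0),(0,0)), \quad ((0,1),(0,0)), \quad (z,(b,0)), \quad (z',(0,1)).
\]
It has first step $a$, and $\Gamma' = b\Z \times \Z$. Choose real functions $\varphi \in C_c^\infty((0,1/N))$ and $h \in C_c^\infty((0,1))$ with
\[
\sum_{m \in \Z} \varphi(t - ma)^2 = \sum_{m \in \Z} h(t - mb/N)^2 = 1, \qquad \text{ for } t \in \R.
\]
By \Cref{lem:painless}, $h$ generates a Parseval frame over $(b/N)\Z \times \Z$. Its translates by $jb/N$, $1 \leq j \leq N$, thus generate a Parseval frame over $\Gamma'$. The proof of \Cref{prop:splitting} shows that
\[
g(t,y) = \sum_{j=1}^N \varphi(t - j/N) \, h(y - jb/N)
\]
generates a Parseval frame over $\Gamma$, for every choice of $z$ and $z'$.
\end{example}

\begin{example}
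Let $\Gamma \subseteq \R^4$ be non-rational with $\covol(\Gamma) < 1$. If $\varepsilon(\Gamma) = 0$, we can arrange that $\Gamma$ has first step $a < 1 - \covol(\Gamma)$. After a symplectic change of variables in the second factor, $\Gamma' = b\Z \times \Z$ with $ab = \covol(\Gamma)$, and \Cref{ex:family} applies with $N = \lfloor b \rfloor + 1$. If $\varepsilon(\Gamma) > 0$, then \Cref{lem:dichotomy} and \Cref{prop:irrational} apply. In both cases $\Gamma$ carries a Parseval frame whose window is the metaplectic image of an explicit function in $C_c^\infty(\R^2)$.
\end{example}

\begin{remark}
For $d \geq 3$ the induction may end at a rational lattice. The windows at that stage come from \Cref{prop:rational}, where almost every element of $W$ works but we obtain no estimate of the frame bounds. This is the only non-explicit step of the proof.
\end{remark}

\end{document}
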